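\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\Isim}{\stackrel{I}{\sim}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title[Equivalences for pattern avoiding involutions]{An elementary proof of equivalences for pattern avoiding involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the equivalences for signed
involutions by which Dukes, Jel\'inek, Mansour and Reifegerste settled two
conjectures of Jaggard. The hard ingredient, the theorem of Backelin, West
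and Xin on monotone patterns, is derived from a single lemma on maximum
antichains. One further argument covers the patterns of even and odd length
together.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in pattern avoidance is to explain why two different patterns
are avoided by equally many permutations; see \cite{vatter} for a recent
account. This paper concerns the version of the problem for involutions.

We regard a \emph{signed permutation} as a square matrix in which each row and
each column has a single nonzero entry, equal to $1$ or $-1$. The word
$\pi_1\ldots\pi_n$ stands for the matrix with ones in the cells $(i,\pi_i)$.
The symmetric signed permutations of size $n$ form the set $SI_n$ of
\emph{signed involutions}, and those without negative entries form $I_n$. A
matrix \emph{contains} the pattern $\tau$ if $\tau$ is one of its submatrices,
and \emph{avoids} it otherwise. We write $SI_n(\tau)$ and $I_n(\tau)$ for the
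sets of avoiders, and $\sigma\Isim\tau$ if $|SI_n(\sigma)|=|SI_n(\tau)|$ for
all $n$.

An \emph{NE-shape} is a Young diagram justified to the top and to the right. A
\emph{signed transversal} fills it with one entry $\pm1$ in each row and
column and with zeros elsewhere; it is a \emph{transversal} if no entry is
negative. A filling contains $\tau$ if $\tau$ appears as a submatrix all of
whose cells belong to the shape. Two patterns are \emph{NE-shape Wilf
equivalent} if, on every NE-shape, they are avoided by equally many signed
transversals.

Dukes, Jel\'inek, Mansour and Reifegerste \cite[Theorems 2.2 and 2.3]{djmr}
proved that NE-shape Wilf equivalent patterns $\sigma$ and $\tau$ satisfy
$$
\bsm0&\sigma\\ \sigma^t&0\esm\Isim\bsm0&\tau\\ \tau^t&0\esm
\quad\mbox{and}\quad
\bsm0&0&\sigma\\0&1&0\\ \sigma^t&0&0\esm\Isim\bsm0&0&\tau\\0&1&0\\ \tau^t&0&0\esm,
$$
by bijections that preserve fixed points. They applied this to patterns built
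from $\alpha_k=12\ldots k$ and $\beta_k=k\ldots21$, and so confirmed two
conjectures of Jaggard \cite{jaggard}. Most of the difficulty lies in a result
that they quote, the theorem of Backelin, West and Xin \cite{bwx} that
$\alpha_k$ and $\beta_k$ are equivalent on every shape.

Several proofs of that theorem are known. Backelin, West and Xin repeat a
cyclic shift of entries until no copy of the pattern is left, show that the
whole iteration can be undone, and finish by induction on $k$. Krattenthaler
\cite{kratt}, building on Chen, Deng, Du, Stanley and Yan \cite{cddsy}, encodes
a filling by a sequence of partitions and conjugates them. This relies on the
Robinson--Schensted correspondence and on its description of longest monotone
subsequences. Khoroshkin \cite{khor} has recently deduced the theorem from two
Gr\"obner degenerations of matrix Schubert varieties.

We will prove the equivalences of \cite[Section 2]{djmr} in full generality
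without quoting any of these results. To each lattice path across a shape we
attach one integer statistic on transversals. The two extreme paths detect
$\beta_k$ and $\alpha_k$, and moving the path over one cell does not change
the distribution of the statistic. To see this, we need only one shift, whose
inverse is evident. No tableaux and no induction on $k$ are involved.
Section~\ref{s:shift} describes the shift, Section~\ref{s:monotone} moves the
path, and Section~\ref{s:jaggard} passes to involutions.

Some of the ingredients are borrowed. The shift is the cyclic shift of
\cite{bwx}, applied here to a longest decreasing sequence instead of one of
prescribed length. Working cell by cell is the principle of Fomin's growth
diagrams, and the closest relative of our step is the modified growth rule by
which Bloom and Saracino \cite{bs} describe the map of \cite{bwx} in terms of
partitions. Changing a filling inside a rectangle while preserving chain
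lengths in its strips is a strategy used by Rubey \cite{rubey}. The last
section merges the restriction to the upper triangle from \cite{djmr} with the
colouring argument of \cite{bw,bwx}. What we add is the interpolating
statistic and the direct proof of Lemma~\ref{shift}.


\section{Shifting of antichains}\label{s:shift}

In this section and the next, $(x,y)$ is the cell in column $x$ from the left
and row $y$ from the bottom. We write $(x,y)<(x',y')$ if $x<x'$ and $y<y'$. A
\emph{placement} is a finite set of cells, called \emph{rooks}, no two of which
share a row or a column. We read subsets of a placement from left to right, so
that chains rise and antichains fall. The \emph{width} of a placement is the
largest size of an antichain in it, and antichains of this size are
\emph{maximum}.

A maximum antichain $C$ is \emph{highest} if no element of any maximum
antichain is greater than an element of $C$; \emph{lowest} is defined dually.
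There is exactly one of each, by the following argument for a classical fact
of Dilworth \cite{dilworth}. If $K$ and $L$ are maximum antichains, then each
element of $K\cup L$ is maximal or minimal in $K\cup L$, and each element of
$K\cap L$ is both. The antichains of maximal and of minimal elements thus have
total size at least $|K|+|L|$, so both are maximum. By repetition, the maximal
elements of the union of all maximum antichains form a maximum antichain. It
is highest, and any highest one is contained in it and hence equals it.

Fix a cell $(i,j)$, and let $R=\{1,\ldots,i\}\times\{1,\ldots,j\}$. A
\emph{staircase} is given by integers
$$
0<x_1<\dots<x_m<x_{m+1}=i,\qquad j=y_0>y_1>\dots>y_m>0,
$$
where $m\ge0$. Its sets of \emph{inner} and \emph{outer corners} are
$$
P=\{(x_t,y_t):1\le t\le m\}\quad\mbox{and}\quad
Q=\{(x_{t+1},y_t):0\le t\le m\}.
$$
Outer and inner corners alternate along a path that runs down and to the right
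from row $j$ to column $i$, so no two corners are comparable. The sets
$P\cup\{(i,j)\}$ and $Q$ occupy the same rows and columns, and our shift will
replace the first by the second. Let $Z$ be a placement in $R$ that uses none
of these rows and columns. In the following example, $Z$ is drawn in white.
\begin{center}
\unitlength=0.5cm
\begin{picture}(13,5.6)(0,-0.3)
\multiput(0,0)(1,0){6}{\line(0,1){5}}\multiput(0,0)(0,1){6}{\line(1,0){5}}
\multiput(8,0)(1,0){6}{\line(0,1){5}}\multiput(8,0)(0,1){6}{\line(1,0){5}}
\multiput(0.5,1.5)(8,0){2}{\circle{0.45}}
\multiput(3.5,3.5)(8,0){2}{\circle{0.45}}
\put(1.5,2.5){\circle*{0.45}}\put(2.5,0.5){\circle*{0.45}}\put(4.5,4.5){\circle*{0.45}}
\put(9.5,4.5){\circle*{0.45}}\put(10.5,2.5){\circle*{0.45}}\put(12.5,0.5){\circle*{0.45}}
\put(6.5,2.5){\makebox(0,0){$\longmapsto$}}
\linethickness{1.2pt}
\multiput(1.5,2.5)(8,0){2}{\line(0,1){2}}\multiput(1.5,2.5)(8,0){2}{\line(1,0){1}}
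\multiput(2.5,0.5)(8,0){2}{\line(0,1){2}}\multiput(2.5,0.5)(8,0){2}{\line(1,0){2}}
\end{picture}
\end{center}

\begin{lemma}\label{shift}
The set $P$ is the highest maximum antichain of $Z\cup P$ if and only if $Q$ is
the lowest maximum antichain of $Z\cup Q$. In this case, $Z\cup P$ and
$Z\cup Q$ have the same width within any interval of columns to the left of
column $i$, and within any interval of rows below row $j$.
\end{lemma}

\begin{proof}
A rook of $Z$ is either \emph{high}, that is, greater than some inner corner,
or \emph{low}, that is, less than some outer corner, according to the side of
the path on which it lies. A high rook is less than no corner, and a low rook
is greater than no corner.

A \emph{run} is a nonempty antichain $E\subseteq Z$ whose rooks are all high or
all low. Consider the smallest rectangle containing $E$. A high run
\emph{spans} the corners less than the top right cell of this rectangle, and a
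low run spans the corners greater than its bottom left cell. Let
$P_E\subseteq P$ and $Q_E\subseteq Q$ be the sets of spanned corners. Together
they form a nonempty set of consecutive corners of the path. If a high run
spans an outer corner, then that corner is not an end of the path, and both of
its neighbours are spanned. If a low run spans an inner corner, then again
both neighbours are spanned. Hence
\begin{equation}\label{one}
|P_E|=|Q_E|+1\ \mbox{ if $E$ is high},\qquad
|Q_E|=|P_E|+1\ \mbox{ if $E$ is low}.
\end{equation}

Let $C$ be $P$ or $Q$. A \emph{block} of an antichain $K\subseteq Z\cup C$ is a
maximal run of consecutive elements of $K$. A run and the corners it spans can
be exchanged in both directions.
\begin{itemize}
\item[(a)] For any run $E$, replacing $C_E$ by $E$ in $C$ gives an antichain.
\item[(b)] For any block $E$ of $K$, putting $C_E$ in the place of $E$ in $K$
gives an antichain.
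\end{itemize}
Statement (a) holds because every corner comparable to a rook of $E$ is
spanned. For (b), let $E$ be high and $s\in C_E$. The neighbours of $E$ in $K$
are corners or low rooks, so neither is greater than $s$. The preceding
neighbour lies above all of $E$, hence above $s$, and therefore to the left of
$s$. The following neighbour lies to the right of all of $E$, hence to the
right of $s$, and therefore below $s$. For a low block, reverse all
directions.

We claim that both conditions of the lemma are equivalent to
\begin{equation}\label{star}
|E|\le\min(|P_E|,|Q_E|)\quad\mbox{for every run $E$}.
\end{equation}
The first condition says that $P$ is maximum and that no maximum antichain of
$Z\cup P$ has a high rook. By (a), it implies that $|E|\le|P_E|$ for all runs,
with strict inequality for high runs. Conversely, assume these inequalities.
By (b), we can replace the blocks of any antichain one at a time until we
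reach a subset of $P$. The size never drops, and it grows at each high block,
so the first condition follows. In the same way, the second condition holds if
and only if $|E|\le|Q_E|$ for all runs, with strict inequality for low runs.
By \eqref{one}, each of these two systems of inequalities is \eqref{star}.

Now assume \eqref{star}, and let $K\subseteq Z\cup C$ be an antichain within an
interval of columns to the left of column $i$. Apply (b) to every block except
a high block at the beginning of $K$ and a low block at its end. The size does
not drop. We also stay within the interval, since the corners spanned by a low
run lie to the right of its first rook, and those spanned by a high run lie to
the left of its last rook.

The new antichain consists of high rooks, then corners, then low rooks, where
any part may be empty. For $t\le m$, column $x_t$ has the two corners
$(x_t,y_t)\in P$ and $(x_t,y_{t-1})\in Q$. A high rook to the left of this
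column is above both, and a low rook to its right is below both. So we may
replace every corner in our antichain by the other corner of its column. This
gives an antichain of the other placement, within the same interval and of
size at least $|K|$. As $C$ was either of $P$ and $Q$, the two widths agree.
The statement for rows follows by interchanging the coordinates.
\end{proof}


\section{Monotone patterns}\label{s:monotone}

We can now prove the theorem of Backelin, West and Xin.

\begin{proposition}\label{monotone}
The patterns $\alpha_k$ and $\beta_k$ are NE-shape Wilf equivalent for every
$k$.
\end{proposition}

\begin{proof}
Negative entries take no part in an occurrence of either pattern. After fixing
their positions and deleting their rows and columns, we need only count
unsigned transversals. Rotate the shape by a half turn, which changes neither
pattern. We obtain a diagram $\lambda$ justified to the bottom and to the left
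in a square $[0,n]^2$, where the cell $(x,y)$ has the lattice point $(x,y)$ as
its top right vertex. We view transversals of $\lambda$ as placements.

For a transversal $T$ and a lattice point $p=(x,y)$, let $a_T(p)$ be the width
of the set of rooks $(x',y')$ with $x'\le x$ and $y'\le y$. Let $c_T(p)$ be the
largest size of a chain of rooks with $x'>x$ and $y'>y$. Each Young diagram
$\mu\subseteq\lambda$ is separated from the rest of the square by a lattice
path $\partial\mu$ from $(0,n)$ to $(n,0)$ with steps right and down. Put
$$
h_T(p)=a_T(p)+c_T(p)\quad\mbox{and}\quad H_\mu(T)=\max_{p\in\partial\mu}h_T(p).
$$
The path $\partial\emptyset$ follows the axes, where $a_T$ vanishes, so
$H_\emptyset(T)<k$ if and only if $T$ avoids $\beta_k$. On $\partial\lambda$ it
is $c_T$ that vanishes, so $H_\lambda(T)<k$ if and only if $T$ avoids
$\alpha_k$. It therefore suffices to show that $H_\nu<k$ and $H_\mu<k$ hold for
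equally many transversals whenever $\mu$ arises from a diagram $\nu$ by adding
one cell $(i,j)$.

Both paths pass through $u=(i-1,j)$ and $v=(i,j-1)$. They differ only in that
$\partial\nu$ visits $p=(i-1,j-1)$ where $\partial\mu$ visits $q=(i,j)$. Let
$M(T)$ be the maximum of $h_T$ over their common points, and set
$$
\cA=\{T:(i,j)\in T\},\qquad \cB=\{T:a_T(q)>\max(a_T(u),a_T(v))\}.
$$
If $T\notin\cA$, then a chain counted by $c_T(p)$ starts above row $j$ or to
the right of column $i$, so $c_T(p)=\max(c_T(u),c_T(v))$. Since $a_T(p)$
exceeds neither $a_T(u)$ nor $a_T(v)$, we get $h_T(p)\le M(T)$. Likewise
$h_T(q)\le M(T)$ if $T\notin\cB$, since $c_T(q)$ exceeds neither $c_T(u)$ nor
$c_T(v)$. Thus
\begin{align*}
\#\{T:H_\nu(T)<k\}&=\#\{T:M(T)<k\}-\#\{T\in\cA:M(T)<k\le h_T(p)\},\\
\#\{T:H_\mu(T)<k\}&=\#\{T:M(T)<k\}-\#\{T\in\cB:M(T)<k\le h_T(q)\}.
\end{align*}
It remains to find a bijection $T\mapsto T'$ from $\cA$ to $\cB$ such that
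$h_{T'}(q)=h_T(p)$ and $M(T')=M(T)$.

Let $R\subseteq\lambda$ be the rectangle of Section~\ref{s:shift}. A
transversal $T$ belongs to $\cB$ precisely when every maximum antichain of
$T\cap R$ meets both row $j$ and column $i$. It is enough that the lowest one
does. Indeed, a rook of the lowest one in row $j$ or column $i$ is neither less
nor greater than an element of a maximum antichain, so it belongs to all of
them. Hence $T\in\cB$ if and only if the lowest maximum antichain of $T\cap R$
is the set of outer corners of a staircase.

Given $T\in\cA$, let $P$ be the highest maximum antichain of
$(T\cap R)\setminus\{(i,j)\}$. It is the set of inner corners of a unique
staircase. Form $T'$ by replacing $P\cup\{(i,j)\}$ with the set $Q$ of outer
corners. By the first part of Lemma~\ref{shift}, this is a bijection from
$\cA$ to $\cB$, whose inverse replaces the lowest maximum antichain $Q$ in $R$
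with $P\cup\{(i,j)\}$.

Nothing changes outside $R$, so $c_T$ and $c_{T'}$ agree on $\partial\mu$. In
particular,
$$
h_{T'}(q)=|Q|+c_T(q)=|P|+1+c_T(q)=h_T(p).
$$
A common point $(x,y)$ of the two paths has either $x<i$ and $y\ge j$, or
$x\ge i$ and $y<j$. In the first case, an antichain counted by $a_T(x,y)$ or
$a_{T'}(x,y)$ begins with its rooks above row $j$, which belong to both $T$ and
$T'$. Let $x'$ be the column of the last of them, or $0$ if there are none. The
rest is an arbitrary antichain in $R$ within the columns $x'+1,\ldots,x$. So
$a_T(x,y)=a_{T'}(x,y)$ by the second part of Lemma~\ref{shift}. The second
case is the same with rows and columns interchanged. Therefore $M(T')=M(T)$.
\end{proof}


\section{Jaggard's conjectures}\label{s:jaggard}

We return to matrix coordinates, so $(i,j)$ is now the cell in row $i$ from the
top and column $j$ from the left. Fix a signed permutation $\chi$, possibly
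empty, and let $\varepsilon$ be either the empty matrix or $(1)$. For a signed
permutation $\sigma$, put
$$
\xi=\bsm0&0&\chi\\0&\varepsilon&0\\ \chi^t&0&0\esm\quad\mbox{and}\quad
\widehat\sigma=\bsm0&0&\sigma\\0&\xi&0\\ \sigma^t&0&0\esm.
$$
For empty $\chi$, the two choices of $\varepsilon$ in the next theorem give
Theorems 2.2 and 2.3 of \cite{djmr}.

\begin{theorem}\label{main}
Let $\sigma$ and $\tau$ be NE-shape Wilf equivalent signed permutations. For
every $n$, there is a bijection from $SI_n(\widehat\sigma)$ to
$SI_n(\widehat\tau)$ that preserves the fixed points and their signs. In
particular, $\widehat\sigma\Isim\widehat\tau$.
\end{theorem}

\begin{proof}
We may assume that $\sigma$ and $\tau$ are nonempty. For $\pi\in SI_n$, let
$\lambda(\pi)$ be the set of cells $(i,j)$ with $i<j$ such that the submatrix
of $\pi$ on the rows and columns $i+1,\ldots,j-1$ contains $\xi$. This is an
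NE-shape. We need two of its properties.

First, \emph{$\pi$ contains $\widehat\sigma$ if and only if its filling of
$\lambda(\pi)$ contains $\sigma$}, and likewise for $\tau$. A copy of $\sigma$
with bottom left cell $(i,j)\in\lambda(\pi)$, its mirror image in the diagonal,
and a copy of $\xi$ between $i$ and $j$ together form $\widehat\sigma$.
Conversely, let $\widehat\sigma$ occur in rows $r_1<\dots<r_N$ and columns
$c_1<\dots<c_N$, and put $\ell=\lfloor N/2\rfloor$ and $g=\lceil N/2\rceil$. As
$\pi$ and $\widehat\sigma$ are symmetric, we may assume that $r_g\le c_g$. The
top $\ell$ nonzero entries of the occurrence then lie in rows up to $r_\ell$
and in columns from $c_{g+1}>r_\ell$ on. If $N$ is odd, both coordinates of the
central entry $(r_g,c_g)$ lie strictly between these two numbers. Replacing the
bottom $\ell$ entries by the mirror images of the top $\ell$ thus gives another
occurrence. In it, the two outer blocks are mirror images with $\xi$ between
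them, so its block $\sigma$ lies in $\lambda(\pi)$.

Second, \emph{if $\lambda=\lambda(\pi)$ and $\rho\in SI_n$ agrees with $\pi$
outside $\lambda\cup\lambda^t$, then $\lambda(\rho)=\lambda$}. We compare the
two shapes at a cell $(i,j)$ by induction on $j-i$. If $\lambda$ has a cell
$(i',j')$ with $i<i'<j'<j$, then this cell is also in $\lambda(\rho)$, and
$(i,j)$ belongs to both shapes. Otherwise $\pi$ and $\rho$ have the same
submatrix on $i+1,\ldots,j-1$, and $(i,j)$ belongs to both or to neither.

Now put two signed involutions in the same class if they have the same shape
$\lambda$, agree outside $\lambda\cup\lambda^t$, and their fillings of
$\lambda$ have the same set $X$ of nonzero rows and the same set $Y$ of nonzero
columns. The sets $X$ and $Y$ are disjoint, as they consist of the smaller and
of the larger elements of certain $2$-cycles. The cells of $\lambda$ in
$X\times Y$ form an NE-shape $\lambda_0$. Any signed transversal of
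$\lambda_0$, together with its mirror image and the prescribed entries outside
$\lambda\cup\lambda^t$, is therefore a signed involution. By the second
property, it belongs to the class. So the members of the class correspond
bijectively to the signed transversals of $\lambda_0$.

By the first property and the hypothesis, each class has as many members
avoiding $\widehat\sigma$ as avoiding $\widehat\tau$. All members of a class
have the same diagonal, and the theorem follows.
\end{proof}

Proposition~\ref{monotone} allows us to take $\sigma=\alpha_k$ and
$\tau=\beta_k$, which gives \cite[Corollary 2.4]{djmr}.

\begin{corollary}
For every $k\ge0$, every signed permutation $\chi$, and $\varepsilon$ empty or
equal to $(1)$,
$$
\bsm0&0&0&0&\alpha_k\\0&0&0&\chi&0\\0&0&\varepsilon&0&0\\0&\chi^t&0&0&0\\ \alpha_k&0&0&0&0\esm
\Isim
\bsm0&0&0&0&\beta_k\\0&0&0&\chi&0\\0&0&\varepsilon&0&0\\0&\chi^t&0&0&0\\ \beta_k&0&0&0&0\esm.
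$$
\end{corollary}

Jaggard's two conjectures, in the form of \cite[Corollary 2.5]{djmr}, are the
cases in which $(k,\chi,\varepsilon)$ is $(2,\emptyset,(1))$,
$(3,\emptyset,\emptyset)$ or $(2,(1),\emptyset)$.

\begin{corollary}
The equivalences $45312\Isim54321$ and $456123\Isim654321\Isim564312$ hold.
\end{corollary}

When $\chi$ has no negative entries, the same equalities hold for $I_n$ in
place of $SI_n$. Indeed, Proposition~\ref{monotone} was proved for unsigned
transversals, and the proof of Theorem~\ref{main} can be read without signs.

\begin{remark}
Growth diagrams yield more than is needed here. They exchange the two chain
lengths simultaneously, and they commute with transposition \cite{kratt}. The
latter property gives Jaggard's remaining conjecture, on exchanging the
prefixes $12\ldots k$ and $k\ldots21$, first proved by Bousquet-M\'elou and
Steingr\'imsson \cite{bms}. We claim neither property for our construction. We
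also do not revisit the barring of blocks or the computer enumerations in
\cite[Sections 3 and 4]{djmr}.
\end{remark}

\end{document}
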